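# A dimension barrier for random coloured triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the triangulations of dimension $d\geq3$ that form the leading order of a random tensor model. They are gluings of prescribed building blocks with as many $(d-2)$-simplices as possible. Suppose that the finite family of blocks is closed under reflection, as it is whenever the action is real. If the leading series has a positive radius of convergence, we show that the adjacency graph of the blocks is planar, and that every scaling limit has topological dimension at most $2$. If $d$ is odd and the model has the standard large $N$ scaling, the scaling limit is the Brownian tree, whatever the blocks. The phase transition of block-weighted maps, which occurs for $d=4$, is therefore impossible in odd dimension. The hypotheses cannot be dropped. For every $d\geq3$ we construct an asymmetric block whose gluings converge to a random flat torus of any prescribed dimension, and a symmetric block, with a non-standard scaling, whose gluings encode all planar maps.

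## 1. Introduction

Two limits recur in the theory of random discrete surfaces. Many families of planar maps converge to the Brownian sphere [LG13, Mie13], while families with many separating points converge to the Brownian tree [Ald93]. Fleurat and Salvy [FS24] connected the two by giving a weight $u$ to each block of a map or quadrangulation. The giant block disappears at $u=9/5$, where the limit is the $3/2$-stable tree. See [Stu26, DG26] for later work on this transition.

The same transition arises in an attempt to leave dimension two. Tensor models were introduced to do for $d$-dimensional triangulations what matrix integrals do for maps [ADJ91], in the hope of finding a random space of dimension at least three. Their first large $N$ limits [Gur12, BGR12] were tree-like [GR14]. Other building blocks, with suitably enhanced scalings, were then tried. For $d=4$ they give trees, planar maps, and the transition between the two [BDR15, Bon16, LT19]. For $d=3$, Bonzom proved that blocks homeomorphic to the ball give only trees [Bon18], and trees also appear for real tensors [CT16].

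Whether other blocks could give something new is the central question of [Bon16, Lio18], and it has motivated constructions outside this framework [LM21, BL22]. Fleurat and Salvy end their paper by asking about the scaling limits of these higher-dimensional spaces. The results we know concern particular blocks or classes of blocks. Here the blocks are arbitrary.

**Model.** Fix $d\geq3$. A *bubble* is a finite connected graph, with at least four vertices, in which each vertex meets exactly one edge of each colour $1,\dots,d$. A *gluing* $G$ is a finite collection of copies of bubbles together with a perfect matching of all their vertices. The edges of the matching are called *links*. Gluings are connected unless stated otherwise.

A *face* is a cycle that alternates between links and edges of one colour, and its length is its number of links. We write $F(G)$ for the number of faces. The *bubble graph* $H(G)$ has the bubbles as vertices and the links as edges. Geometrically, $G$ is the dual graph of a $d$-dimensional triangulation. The bubbles are its building blocks, and the faces are the $(d-2)$-simplices on their boundaries.

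There are two versions, which we treat together. In the *bipartite* version, which describes complex tensors, vertices are black or white and all edges and links join a black vertex to a white one. The *mirror image* $\bar B$ of a bubble $B$ is obtained by exchanging black and white. In the other version, which describes real tensors, there is no such constraint and $\bar B=B$.

A *model* is a family of bubbles, each with an exponent $\sigma_B\in\mathbb R$ and a coupling $\lambda_B>0$. For a set $X$ of copies of bubbles, let $\sigma(X)$ be the sum of their exponents and $\mathrm{wt}(X)$ the product of their couplings. The *order* of a gluing is
$$\mathrm{ord}(G)=F(G)-\sigma(G).$$
It is the power of $N$ carried by $G$ in the free energy of the tensor integral. For $d=2$ and suitable exponents, it is the Euler characteristic.

We always assume that the model has a leading order, meaning that $\mathrm{ord}$ attains a maximum $D$. The gluings of order $D$ are *dominant*. They maximise $F$ among gluings of the same bubbles. One always has $D\leq d$. We call the model *standard* if $D=d$, so that the interactions contribute at the same order as the Gaussian term. This is the case in the models cited above.

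The model is *real* if, together with each $B$, it contains $\bar B$ with the same exponent. The tensor invariant of $\bar B$ is the complex conjugate of that of $B$, so every model with a real action is real. In the non-bipartite version the condition is automatic.

A gluing is *rooted* by choosing a vertex, which is white in the bipartite version. Let $Z_n$ be the total weight of the rooted dominant gluings with $n$ links, and put $Z(t)=1+\sum_{n\geq1}Z_nt^n$. Let $\mathbf G_n$ be such a gluing, chosen with probability proportional to its weight. We equip it with the graph distance, using all edges and links, and with the uniform measure on its vertices.

**Results.** Table 1 summarises our results. Theorem 3.1 shows that in a real model with $D\neq0$, every dominant gluing has a planar bubble graph. If $D$ is odd, this graph is series-parallel, that is, it has no $K_4$ minor. If $D=0$, it is series-parallel unless $Z(t)$ diverges. As a consequence, no finite real model with a convergent leading order has a scaling limit of topological dimension three or more (Theorem 5.1).

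For finite real standard models in odd dimension we determine the universality class. The coefficients $Z_n$ have the exponent $n^{-3/2}$ (Theorem 4.1), and $\mathbf G_n$ converges to the Brownian tree (Theorem 5.2). Theorem 6.1 shows that both "real" and "standard" are needed, already for $d=3$.

| Finite model | Bubble graph | Scaling limit |
|---|---|---|
| real, standard, $d$ odd | series-parallel | Brownian tree |
| real, $Z(t)$ convergent | planar | dimension at most $2$ |
| a non-real example, for each $d\geq3$ | discrete torus | random flat torus |

*Table 1. Geometry of dominant gluings.*

The main tool is to glue a part of a gluing to its own mirror image. This is a combinatorial form of reflection positivity (compare [FLS07]). Doubles of single bubbles appear in [FRV19], whereas we double arbitrary parts and read off planarity. The probabilistic argument follows the block-tree method of [AB19, PSW16, FS24]. The use of random bubbles in Section 6 comes from Gurau, Joos and Sudakov [GJS25], who showed that such a bubble pairs better with a second copy than with itself.

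## 2. Tree decomposition of gluings

### 2.1. Insertions and cores

For a set $X$ of bubbles of a gluing, let $\partial X$ be the set of links with exactly one end in $X$. Each link lies on exactly $d$ faces, and each face crosses $\partial X$ an even number of times. Hence $|\partial X|\geq2$ for every nonempty proper $X$. A gluing is a *core* if $|\partial X|\geq3$ for all such $X$.

The *root link* of a rooted gluing joins the root to its *partner*. We orient the links of each rooted core once and for all, with the root link pointing to the root. In the bipartite version we orient them from black to white.

To *insert* a rooted gluing $G'$ in an oriented link of $G$, delete this link and the root link of $G'$. Then link the tail to the root of $G'$, and the head to the former partner of that root. Two faces merge in each colour, so the result has order
$$\mathrm{ord}(G)+\mathrm{ord}(G')-d.\tag{2.1}$$
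This proves $D\leq d$. The following decomposition is classical in field theory, and it plays the role of Tutte's block decomposition.

**Proposition 2.1.** *Every rooted gluing is obtained in exactly one way from a rooted core, by inserting a rooted gluing, possibly empty, in each link.*

*Proof.* Consider the sets $Y$ of bubbles that avoid the root and satisfy $|\partial Y|=2$. Such a set is connected. In the bipartite version, the links of $\partial Y$ end in $Y$ at one black and one white vertex, because bubbles have equally many of each.

If two such sets are joined by a link, or intersect, their union is again such a set. In the second case this follows from $|\partial(Y\cup Y')|+|\partial(Y\cap Y')|\leq|\partial Y|+|\partial Y'|$. So the maximal sets are disjoint and non-adjacent. Detach each of them and close up both sides. By maximality, what remains around the root is a core.

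Conversely, in a core with insertions, a set $Y$ as above contains no bubble of the core, since it would induce a cut of the core with at most two links. So the maximal sets are exactly the inserted gluings. ∎

Iterating gives a plane tree. Each internal node carries a rooted core and has one child for each link of that core. We call these links *slots*. Leaves stand for empty insertions. The tree of a gluing with $n$ links has $n$ edges.

### 2.2. Probabilistic consequences

Suppose that the model is finite and standard. By (2.1), a gluing is dominant if and only if all its cores are. Let $c_k$ be the total weight of rooted dominant cores with $k$ links, and put $\Phi(y)=1+\sum_{k\geq2}c_ky^k$. Then
$$Z(t)=\Phi(tZ(t)).$$
As in [FS24], the phase is governed by
$$m_*=\sup\{y\Phi'(y)/\Phi(y):\ 0<y<\rho\},$$
where $\rho$ is the radius of convergence of $\Phi$.

If $m_*>1$, choose $y_0<\rho$ with $y_0\Phi'(y_0)=\Phi(y_0)$. Define a marked Galton–Watson tree as follows. A node is a leaf with probability $1/\Phi(y_0)$, and it carries a given rooted dominant core $c$ with $k$ links with probability $\mathrm{wt}(c)y_0^k/\Phi(y_0)$. The offspring law $\mu$ is critical and has exponential moments. Let $p$ be its span.

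**Proposition 2.2.** *Suppose that $m_*>1$. The marked tree of $\mathbf G_n$ is this Galton–Watson tree conditioned to have $n$ edges. Along multiples of $p$, the conditioning event has probability of order $n^{-3/2}$, and $Z_n\sim C(\Phi(y_0)/y_0)^nn^{-3/2}$ for some $C>0$.*

*Proof.* The tree of a gluing $G$ with $n$ links has probability $\mathrm{wt}(G)y_0^n/\Phi(y_0)^{n+1}$. The rest is the classical asymptotics for the size of a critical tree with finite variance, see [FS24, §5.2.4]. ∎

## 3. Planarity of dominant gluings

In this section the family of bubbles may be infinite.

**Theorem 3.1.** *Consider a real model.*

1. *If $D\neq0$, the bubble graph of every dominant gluing is planar.*
2. *If $D$ is not a nonnegative even integer, it is series-parallel.*
3. *If $D=0$, then either all these graphs are series-parallel, or $\limsup Z_n^{1/n}=\infty$.*

### 3.1. Doubling

Let $F(X)$ be the number of faces contained in a set $X$ of bubbles, and put
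$$\chi(X)=F(X)+\frac d4|\partial X|-\sigma(X).$$
We call $X$ a *side* if both $X$ and its complement are nonempty and connected in the bubble graph.

**Lemma 3.2.** *Let $X$ be a side of a dominant gluing $G$ in a real model. Then $\chi(X)=D/2$, and every face crosses $\partial X$ either twice or not at all.*

*Proof.* Delete the links of $\partial X$. This leaves $|\partial X|$ free vertices in $X$. In each colour they are paired by $|\partial X|/2$ alternating paths inside $X$.

Take a mirror copy of $X$ and link each free vertex to its own image. This gives a connected gluing of bubbles of the model. Each of the paths closes up with its image, so the new gluing has $2F(X)+d|\partial X|/2$ faces. Its order is therefore $2\chi(X)$, and $\chi(X)\leq D/2$. The same holds for the complement $Y$.

In $G$, faces cross $\partial X$ a total of $d|\partial X|$ times, so at most $d|\partial X|/2$ faces cross it. Hence
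$$D=\mathrm{ord}(G)\leq F(X)+F(Y)+\frac d2|\partial X|-\sigma(G)=\chi(X)+\chi(Y)\leq D.$$
All these inequalities are thus equalities. ∎

### 3.2. Three-connected quotients

Partition the bubbles of a dominant gluing into connected sets $V_1,\dots,V_h$. Let $Q$ be the simple graph on $\{1,\dots,h\}$ in which $i$ and $j$ are adjacent when a link joins $V_i$ to $V_j$. Suppose that $Q$ is $3$-connected.

Each $V_i$ is then a side, so by Lemma 3.2 a face enters it at most once. A face that meets several parts therefore does one of two things. Either it goes from one part to another and straight back, in which case we call it a *digon*, or it projects onto a cycle $\gamma$ of $Q$. Let $f(\gamma)$ be the number of faces that project onto $\gamma$. A cycle of $Q$ is *peripheral* if it is induced and deleting its vertices leaves a connected graph.

**Lemma 3.3.** *We have $\sum_{\gamma\ni e}f(\gamma)=D$ for every edge $e$ of $Q$, and $f(\gamma)=D/2$ for every peripheral cycle $\gamma$.*

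*Proof.* Put $w(e)=\sum_{\gamma\ni e}f(\gamma)$. For $e=ij$, counting incidences between faces and links gives
$$d\cdot\#\{\text{links from }V_i\text{ to }V_j\}=2\cdot\#\{\text{digons on }e\}+w(e).$$
Let $U\subset\{1,\dots,h\}$ and $X=\bigcup_{i\in U}V_i$. Each link between two parts of $X$ is counted twice in $\sum_{i\in U}|\partial V_i|$ and not at all in $|\partial X|$. So the digons cancel, and
$$\chi(X)=|U|\frac D2+\sum_{\gamma\subset U}f(\gamma)-\frac12\sum_{e\subset U}w(e).\tag{3.1}$$

If $U$ is an edge $e$, then $X$ is a side because $Q$ is $3$-connected. Thus $D/2=D-w(e)/2$, and $w(e)=D$.

If $U$ is the vertex set of a peripheral cycle $\gamma$, then $X$ is again a side. Now $U$ contains $|U|$ edges and one cycle, so (3.1) reads $D/2=f(\gamma)$. ∎

### 3.3. Proof of Theorem 3.1

The branch sets of a minor of a connected graph can be enlarged until they partition its vertices. So if $H(G)$ has a $K_4$ minor, we may take $Q=K_4$. Its triangles are peripheral, hence $D/2$ is a nonnegative integer. This proves (2), and also (1) when $D<0$.

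Let $D>0$ and suppose that $H(G)$ is not planar. By Wagner's theorem we may choose $Q$ with a spanning subgraph $K_5$ or $K_{3,3}$. Then $Q$ is $3$-connected and not planar. By Lemma 3.3, each of its edges lies on at most two peripheral cycles. But a $3$-connected graph with this property is planar, by the criterion of Tutte and Kelmans [Die, §4.5]. This contradiction proves (1).

Finally, let $D=0$ and $Q=K_4$. By Lemma 3.3, every face that meets several parts is a digon. Take $r$ copies of each part. For each edge $ij$, choose a permutation $\pi_{ij}$ of $\{1,\dots,r\}$, and use it to attach all the links between the copies of $V_i$ and those of $V_j$. Every face lifts to $r$ faces, so the result has order $0$.

Take $\pi_{1j}$ to be the identity and $\pi_{23}$ a fixed $r$-cycle, which makes the result connected. Root it at a fixed vertex of the first copy of $V_1$. The colour-preserving projection onto $G$ is determined by the image of the root, so $\pi_{24}$ and $\pi_{34}$ can be recovered from the rooted gluing. If $G$ has $n$ links, we obtain $Z_{rn}\geq(r!)^2\,\mathrm{wt}(G)^r$. This proves (3). ∎

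**Corollary 3.4.** *In a finite real model, $Z(t)$ has a positive radius of convergence if and only if all dominant gluings have planar bubble graphs. This always holds when $D\neq0$.*

*Proof.* One implication is Theorem 3.1. For the other, embed $H(G)$ in the sphere. There are exponentially many rooted planar maps with $n$ edges. At each vertex of the map there are boundedly many ways to choose a bubble and to match its vertices with the half-edges. ∎

## 4. Size of the cores in odd dimension

**Theorem 4.1.** *Consider a finite real standard model with $d$ odd. Then $\rho>0$, and either $\rho=\infty$ or $\Phi'(\rho)=\infty$. Consequently $m_*>1$, the asymptotics of Proposition 2.2 hold, and the largest core of $\mathbf G_n$ has size $O(\log n)$ with high probability.*

We cut cores along boundedly many links, and use a replacement argument of the kind familiar for graphs of bounded tree-width. Let $\Delta$ be the largest number of vertices of a bubble. By Theorem 3.1, the bubble graphs of dominant cores are series-parallel.

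### 4.1. Branches

A *branch* of a dominant core is a side that is adjacent to at most two bubbles outside it. It has at most $2\Delta$ boundary links. The components left by deleting the root bubble are branches.

**Lemma 4.2.** *Every branch $P$ contains a bubble $v$ such that all components of $P-v$ are branches.*

*Proof.* If $P$ has a single outside neighbour, take $v$ adjacent to it. Otherwise let $x,x'$ be the two neighbours. They are joined by a path outside $P$. Suppose that they were also joined by two internally disjoint paths through $P$. Since $P$ is connected, we would obtain a subdivision of $K_4$.

By Menger's theorem, some $v\in P$ therefore meets all paths from $x$ to $x'$ through $P$. A component of $P-v$ is adjacent only to $v$ and to at most one of $x,x'$. Its complement is connected, because $v$ can reach a vertex of $\{x,x'\}$ to which the component is not adjacent. ∎

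We call these components the *children* of $P$. There are at most $\Delta$ of them.

### 4.2. Replacement

We regard a side $X$ as an abstract object whose free vertices, the ends of the links of $\partial X$, are labelled. For a set $S$ of labels, consider the partitions of the bubbles of $X$ into two possibly empty classes such that the first class contains exactly the free vertices in $S$. Let $c_X(S)$ be the least number of links between the classes, truncated at $3$. We put $c_X(S)=3$ if there is no such partition.

The *signature* of $X$ records:

- the set of labels, and in the bipartite version which free vertices are white;
- for each colour, the pairing of the free vertices by alternating paths;
- the function $c_X$.

Sides with at most $2\Delta$ free vertices have finitely many signatures.

**Lemma 4.3.** *Let $X$ and $X'$ be sides of dominant cores, with the same signature. If $X$ appears as a proper part of a dominant core, then replacing it by $X'$ gives a dominant core.*

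*Proof.* The number of faces that meet the outside depends only on the pairings. Since $\chi(X)=\chi(X')$ by Lemma 3.2, the order is unchanged.

Consider a cut of the new gluing. If it does not split the outside, it separates a subset of $X'$ from the rest. It then has the same size as in the core from which $X'$ was taken, so at least $3$. If it splits the outside, let $S$ be the set of free vertices of $X'$ on one side. Either $c_{X'}(S)=3$, or we can substitute an optimal partition of $X$ and obtain a cut of the old core that is no larger. In both cases the cut has at least three links. ∎

Call $P\setminus P'$ a *context* when $P'\subsetneq P$ are branches of a dominant core. We count branches and contexts up to isomorphism, with labelled free vertices. An object $X$ with $2k$ vertices receives the weight $\mathrm{wt}(X)y^k$.

**Lemma 4.4.** *If $\rho<\infty$ and $\Phi'(\rho)<\infty$, the total weight of all branches and contexts is finite at $y=\rho$.*

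*Proof.* Fix a representative of each signature, with a distinguished vertex (white in the bipartite version).

Given a branch, replace its complement by the representative, and root the resulting dominant core at the distinguished vertex. A representative is a connected coloured graph, so its position is determined by that of one vertex. The branch is therefore determined by the rooted core and the signature, and branches have total weight $O(\Phi(\rho))$.

Given a context $P\setminus P'$, replace both the complement of $P$ and the branch $P'$. Use the first distinguished vertex as a root and the second as a mark. Contexts thus have total weight $O(\Phi'(\rho))$. ∎

### 4.3. Proof of Theorem 4.1

Corollary 3.4 gives $\rho>0$. Suppose, for a contradiction, that $\rho<\infty$ and $\Phi'(\rho)<\infty$.

Fix an integer $M$, and call a branch *large* if it has at least $M$ bubbles. Starting from a large branch $P=P_0$, pass from $P_j$ to its large child $P_{j+1}$ as long as there is exactly one and $P\setminus P_j$ has fewer than $M$ bubbles. Each step removes at most $1+\Delta M$ bubbles. When the descent stops, one of the following holds.

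- $P$ consists of a large branch and a context having between $M$ and $(\Delta+3)M$ bubbles.
- $P$ itself has between $M$ and $(\Delta+3)M$ bubbles.
- $P$ consists of a possibly empty context with fewer than $M$ bubbles, one bubble, and at most $\Delta$ branches of which at least two are large.

In each case the pieces can be reassembled in boundedly many ways.

Let $A(y)$ be $1$ plus the weight of the branches and contexts with fewer than $M$ bubbles. Let $E(y)$ be the weight of those having between $M$ and $(\Delta+3)M$ bubbles. Both are polynomials. Let $U_j(y)$ be the weight of the large branches with at most $j$ bubbles. For $y\leq2\rho$, the three cases give
$$U_{j+1}\leq CE\,(1+U_j)+CA\,U_j^2\,(A+U_j)^\Delta,\tag{4.1}$$
with $C$ independent of $M$.

By Lemma 4.4, $A(\rho)$ is less than some constant $A_0$ for all $M$, and $E(\rho)\to0$ as $M\to\infty$. Choose $\eta>0$ with $CA_0\eta^2(A_0+\eta)^\Delta\leq\eta/2$. Then choose $M$ with $CE(\rho)(1+\eta)<\eta/2$. By continuity, there is $y\in(\rho,2\rho]$ for which $A(y)<A_0$ and $CE(y)(1+\eta)<\eta/2$.

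Induction in (4.1) gives $U_j(y)\leq\eta$ for all $j$. A rooted core consists of one bubble and at most $\Delta$ branches, so $\Phi(y)<\infty$. This contradicts $y>\rho$.

If $\rho=\infty$, then $m_*\geq2$. If $\rho<\infty$, then $\Phi'(\rho)=\infty$ forces $y\Phi'/\Phi$ to be unbounded. So $m_*>1$ in both cases. The bound on the largest core follows from Proposition 2.2 and the exponential tail of $\mu$, by a union bound. ∎

## 5. Scaling limits

### 5.1. The dimension of a limit

**Theorem 5.1.** *Consider a finite real model for which $Z(t)$ has a positive radius of convergence. Let $G_n$ be dominant gluings and let $\varepsilon_n\to0$. If $\varepsilon_n\cdot G_n$ converges in the Gromov–Hausdorff sense to a compact space $\mathcal X$, then $\mathcal X$ has topological dimension at most $2$.*

*Proof.* Planar graphs have Assouad–Nagata dimension at most $2$ [BBE+24]. This means that there is a constant $c$ with the following property. For every planar graph and every $R>0$, the vertices are covered by three families of sets of diameter at most $cR$, where distinct sets of one family are at distance more than $R$.

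Apply this to $H(G_n)$, which is planar by Corollary 3.4, with $R=r/\varepsilon_n$. The distances in the gluing and in its bubble graph satisfy $d_H\leq d_G\leq\Delta(d_H+1)$. For large $n$, we can therefore transport the cover to $\mathcal X$. We obtain three families of sets of diameter $O(r)$, each family being $r/2$-separated. Their open $r/8$-neighbourhoods cover $\mathcal X$ with multiplicity at most $3$. Since $r$ is arbitrary, the theorem follows. ∎

### 5.2. Convergence to the Brownian tree

**Theorem 5.2.** *Consider a finite standard model with $m_*>1$, for instance any finite real standard model in odd dimension. As $n\to\infty$ along multiples of $p$, the space $n^{-1/2}\cdot\mathbf G_n$ converges in distribution to a positive constant multiple of the Brownian tree, for the Gromov–Hausdorff–Prokhorov topology.*

Let $\mathbf T_n$ be the tree of $\mathbf G_n$. Since $\mu$ is critical with finite variance, $n^{-1/2}\cdot\mathbf T_n$ with its uniform measure converges to a multiple of the Brownian tree ([Ald93], and [FS24, §5.2.4] for general span). We must compare distances in $\mathbf G_n$ and $\mathbf T_n$. The new difficulty is that cores are attached through two links, and that insertions lengthen the links of a core.

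For an internal node $u$, let $r_u$ be the root of its core and $|u|$ its height. Two facts follow from the definition of insertion. First, $r_u$ is linked in the final gluing to the tail of the slot that contains $u$. Second, if this slot is not a root link, then the cores of $u$ and its descendants are attached to the rest only at the two ends of the slot.

We use the spine decomposition [LPP95]. The expected number of nodes of height $h$ with a given property, in the unconditioned tree, equals the probability of that property for the tip of a spine of length $h$. The steps of the spine are independent and identically distributed. Each consists of a size-biased core, a uniform slot through which the spine continues, and independent Galton–Watson trees in the other slots. The tip carries an independent Galton–Watson tree. Conditioning on $n$ edges multiplies probabilities by $O(n^{3/2})$.

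**Crossing an insertion.** For a rooted gluing, let $L$ be the distance from the root to its partner once the root link is deleted. Put $L=0$ for the empty gluing.

**Lemma 5.3.** *Under the unconditioned Galton–Watson law, $L$ has a finite exponential moment.*

*Proof.* In the root core, join the root to its partner without using the root link, by a path with as few links as possible. Cross the insertions in these links recursively, and finally cross the insertion in the root link.

At least one slot is not used, since otherwise the bubble graph of the core would be a cycle, which has a cut with two links. The nodes visited thus form a Galton–Watson tree with mean offspring at most $\sum_{k\geq2}(k-1)\mu(k)<1$. A node with $k$ slots contributes $O(k)$ to the length, and $\mu$ has exponential moments. ∎

If $u$ has $k$ children, let $W_u$ be $2k$ plus the sum of $L+2$ over these children. All vertices of the core of $u$, and the roots of its children, are within distance $W_u$ of $r_u$.

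A core stays connected when two links are removed. One can therefore go from $r_u$ to the root of a given child while avoiding both the root link and the slot of that child. The length of such a path is bounded by $W_u$ with the term of that child omitted. Along the spine, these bounds are independent, identically distributed, and have an exponential moment.

**Gates.** Fix a rooted dominant core and one of its slots other than the root link. A node is a *gate* if it carries this core and all its other slots are empty. In the gluing, the core of a gate has bounded diameter and separates its descendants from everything else. Each step of the spine passes through a gate, by way of the chosen slot, with a fixed probability $q>0$.

**Lemma 5.4.** *There is $\kappa>0$ such that*
$$n^{-1/2}\max_u\big|d_{\mathbf G_n}(r_\varnothing,r_u)-\kappa|u|\big|\longrightarrow0$$
*in probability, where $u$ ranges over the internal nodes.*

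*Proof.* Number the gates on an infinite spine $0,1,2,\dots$. Let $Y(i,j)$ be the distance between the roots of gates $i$ and $j$, measured in the subgraph formed by their two cores and everything between them.

Gates are separators of bounded diameter. So $Y(i,j)$ differs from the true distance by $O(1)$, and
$$Y(i,l)=Y(i,j)+Y(j,l)+O(1)\qquad(i<j<l).$$
The variables $Y$ are stationary, and they are independent over intervals with disjoint interiors. The bounds above show that $Y(0,1)$ has an exponential moment. Also $Y(0,m)\geq m$. Hence $\mathbb E\,Y(0,m)=\nu m+O(1)$ for some $\nu\geq1$. Put $\kappa=q\nu$.

Fix $\varepsilon,A>0$ and $h\leq A\sqrt n$. Group the gates below height $h$ in runs of $m$. The distance to the tip is a sum of independent copies of $Y(0,m)$, up to an error $O(h/m)$ and two end segments with exponential tails. Choose $m$ large in terms of $A/\varepsilon$. Apply Cramér's bound to this sum and to the binomial number of gates. It shows that the distance differs from $\kappa h$ by more than $\varepsilon\sqrt n$ with probability $O(e^{-c\sqrt n})$.

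Sum over $h\leq A\sqrt n$ and condition on the size. The lemma follows, because the height of $\mathbf T_n$ divided by $\sqrt n$ is tight. ∎

*Proof of Theorem 5.2.* By the spine decomposition and a union bound, the following hold with high probability for a large constant $C$. Every $W_u$ is at most $C\log n$, and every ancestral line contains a gate in any $C\log n$ consecutive generations.

Let $x$ and $y$ be vertices in the cores of $u$ and $v$, and let $a$ be the last common ancestor of $u$ and $v$. Either $u$ is within $O(\log n)$ generations of $a$, or some gate within $O(\log n)$ generations of $a$ separates $x$ from both $y$ and $r_\varnothing$. In the second case, that gate lies within distance $O(\log^2n)$ of $r_a$. The same holds for $v$. Therefore
$$d_{\mathbf G_n}(x,y)=d_{\mathbf G_n}(r_\varnothing,r_u)+d_{\mathbf G_n}(r_\varnothing,r_v)-2d_{\mathbf G_n}(r_\varnothing,r_a)+O(\log^2n).$$
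By Lemma 5.4, this equals $\kappa\,d_{\mathbf T_n}(u,v)+o(\sqrt n)$, uniformly in $x$ and $y$.

Put each non-root node in correspondence with the two ends of its slot, and the root node with $r_\varnothing$. This correspondence has distortion $o(\sqrt n)$ between $\mathbf G_n$ and $\kappa\cdot\mathbf T_n$. It couples the uniform measure on vertices with the uniform measure on non-root nodes. The convergence of $\mathbf T_n$ completes the proof. ∎

## 6. Sharpness of the hypotheses

We work in the bipartite version, and $n$ now denotes the number of bubbles.

**Theorem 6.1.** *Let $d\geq3$, and let $G$ be uniform among the rooted dominant gluings with $n$ bubbles.*

1. *For every $s\geq2$, there is a model with a single bubble and $D=0$ that has polynomially many dominant gluings, and for which $H(G)$ is distributed as the Cayley graph of $\mathbb Z^s/\Lambda$, up to edge multiplicities. Here $\Lambda$ is a uniform subgroup of index $n$. As $n\to\infty$ along the primes, $n^{-1/s}\cdot H(G)$ converges in distribution, in the Gromov–Hausdorff sense, to the torus $\mathbb R^s/\Lambda_\infty$ with the $\ell^1$ metric, where $\Lambda_\infty$ is a Haar-distributed unimodular lattice.*
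2. *There is a real model with a single bubble and $D=2$ for which $H(G)$ is distributed as the medial graph of a uniform rooted planar map with $n$ edges, up to edge multiplicities.*

We assemble the bubbles from large rigid graphs, called *gadgets*, each of which can be glued efficiently only to its mirror image.

### 6.1. Gadgets

**Lemma 6.2.** *There are $\delta,h,\eta>0$ such that, for every $g$ and all large $K$, there exist bipartite bubbles $\Gamma_1,\dots,\Gamma_s$ with $2K$ vertices each and the following properties.*

- (G1) *They have girth at least $g$.*
- (G2) *Any $m\leq\delta K$ vertices span at most $1.1\,m$ edges.*
- (G3) *Any $m\leq K$ vertices have at least $hm$ outgoing edges.*
- (G4) *Let $\Gamma,\Gamma'$ be among the $\Gamma_i$ and $\bar\Gamma_i$. Let $\psi$ embed into $\Gamma'$ a connected subgraph of $\Gamma$ that misses at most $\eta K$ edges, preserving the edge colours and exchanging black and white. Then $\Gamma'=\bar\Gamma$, and $\psi$ is a restriction of the mirror map.*

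*Proof.* Choose all the colour classes as independent uniform perfect matchings. The numbers of short cycles are asymptotically Poisson, so (G1) has probability bounded below. The expected number of $m$-sets violating (G2) is at most $(C(m/K)^{0.1})^m$, so (G2) holds with high probability if $\delta$ is small. Property (G3) holds with high probability by [AL06], since each graph is a random lift of two vertices joined by $d$ edges.

For (G4), we may take $\Gamma=\Gamma_i$. Identify black and white vertices along colour $1$. Colours $2$ and $3$ of $\Gamma_i$ become independent uniform permutations $\alpha_i,\beta_i$ of $K$ points. A violating $\psi$ yields a permutation $\pi$, an index $j$ and a sign $\epsilon$ such that
$$\pi\alpha_i=\alpha_j^\epsilon\pi\qquad\text{and}\qquad\pi\beta_i=\beta_j^\epsilon\pi$$
outside $O(\eta K)$ points. The case $(j,\epsilon)=(i,+)$ corresponds to $\Gamma'=\bar\Gamma$. In that case $\psi$ differs from the mirror map everywhere on its connected domain, so $\pi$ has $O(\eta K)$ fixed points.

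With high probability each $\alpha_i$ has at most $\eta K$ cycles. Given the $\alpha$'s, the first relation then leaves at most $2^KK^{O(\eta K)}$ choices of $\pi$. Fix one of them. If $j\neq i$, the second relation has probability at most $2^KK^{O(\eta K)}/K!$.

If $j=i$, view $\beta_i$ as a set of $K$ pairs. Up to $O(\eta K)$ pairs, this set is invariant under $(x,y)\mapsto(\pi x,\pi y)$ if $\epsilon=+$, and under $(x,y)\mapsto(\pi y,\pi x)$ if $\epsilon=-$. It splits into $O(\eta K)$ open chains, at most $K/2$ closed orbits of length at least two, and fixed pairs. There are $O(\eta K)$ fixed pairs in the first case, and in the second a fixed pair is determined by $x$. So there are at most $C^KK^{K/2+O(\eta K)}$ possibilities for $\beta_i$, out of $K!$.

For small $\eta$, a union bound shows that (G4) holds with high probability. ∎

In each $\Gamma_i$, *mark* at most $2s$ edges of colour $1$ at mutual distance at least $g$, and mark their images in $\bar\Gamma_i$. Our bubbles are unions of gadgets in which the marked edges are cut and their ends reconnected. We take $g$ large, and then $K$ large.

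A gadget stays connected when its marked edges are cut. Indeed, by (G3) a smaller component would have bounded size. It would then be a tree containing at most one marked end, yet with at least $d$ outgoing edges, all marked.

Consider a gadget $P$ in a gluing, and a copy $\bar P$ of its mirror image. A vertex of $P$ is *correct* if it is linked to its image in $\bar P$. We call $P$ *perfect* if, for some $\bar P$, all its vertices are correct. We call it *far* if, for every $\bar P$, more than $\delta K$ vertices are incorrect.

### 6.2. Optimal gluings pair gadgets with their mirror images

In this subsection gluings may be disconnected, and $\mathrm{cc}$ denotes their number of components.

**Lemma 6.3.** *Let $D\in\{0,2\}$, and let $G$ maximise $F-D\cdot\mathrm{cc}$ among the gluings of $n$ copies of such a bubble. Then each gadget of $G$ is perfect or far.*

*Proof.* Suppose that for some $P$ and $\bar P$, the set $U$ of incorrect vertices satisfies $0<|U|\leq\delta K$. To *repair* $x\in U$, link it to its image and link their two former partners together. This multiplies the matching by a transposition, so it changes the number of faces of each colour by $\pm1$.

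Let $r(x)$ be the number of edges at $x$ that are marked or lead to a vertex that is still incorrect. For each other edge at $x$, the repair splits off a face of length two. So $F$ increases by at least $d-2r(x)$. If the repair increases $\mathrm{cc}$, it undoes an insertion, and $F$ increases by exactly $d$. In all cases, $F-D\cdot\mathrm{cc}$ increases by at least $1-2(r(x)-1)_+$.

In each component of $U$ for the unmarked edges, choose a spanning tree, rooted at a marked end if there is one. Process its vertices from the leaves to the root, skipping those that have already become correct.

A component with $m<g-1$ vertices is a tree with at most one marked end, so $r(x)\leq1$ on it. On a larger component, (G2) gives
$$\sum_x(r(x)-1)_+\leq0.1m+1+4s\leq0.2m.$$
A repair corrects at most two vertices of $P$, so at least $|U|/2$ repairs take place. The total gain is at least $|U|/2-0.4|U|>0$, which contradicts maximality. ∎

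**Lemma 6.4.** *There is $c>0$, independent of $g$ and $K$ once they are large, such that a gluing of $b$ uncut gadgets, all far, has at most $(d/2-c)Kb$ faces.*

*Proof.* We first recall Gurau's bound [Gur12]. In a gluing with $l$ links, let $F_i$ count the faces of colour $i$, and let $F_{ij}$ count the cycles with colours $i$ and $j$. The triangle inequality for the transposition distance between permutations gives $F_i+F_j\leq l+F_{ij}$. If all bicoloured cycles have at least $g/3$ edges, summing over pairs gives
$$F\leq dl/2+3dl/g.\tag{6.1}$$

Now take $l=Kb$ and suppose that $F>(d/2-c)l$. Let $e_1$ be the number of faces of length one. Choose $f\geq e_1/(2d)$ of them, no two joined by an edge. For each, delete its two vertices and join the dangling edges of equal colour. This removes $f$ links and $f$ faces.

Each new edge replaces a path of three old edges. A bicoloured cycle of the new graph thus gives a non-backtracking closed walk in a gadget that is at most three times longer. By (G1), the bound (6.1) applies to the new graph, and
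$$F\leq dl/2-f/2+3dl/g.$$
Hence $e_1=O(\xi l)$, where $\xi=c+1/g$.

Let $e_3$ be the number of edges on faces of length at least three. Counting edges gives $F\leq dl/2+e_1/2-e_3/6$, so $e_3=O(\xi l)$ as well. Some gadget therefore has only $O(\xi K)$ edges that are not on faces of length two.

By (G3), the remaining edges of this gadget have a component that misses $O(\xi K)$ vertices and edges. The links embed this component into a single gadget, preserving the edge colours. If $\xi$ is small, (G4) shows that the embedding is the mirror map, and that the gadget is not far. This is a contradiction. ∎

Let $G$ be a maximiser as in Lemma 6.3, with $b$ far gadgets. These are linked only to one another. Let $\sigma_0$ be half the number of unmarked edges of the bubble. Call a face a *strand* if it uses reconnected edges and stays within perfect gadgets, and let $S$ be the number of strands.

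Each unmarked edge of a perfect gadget lies on a face of length two. Apart from $O(b)$ faces through marked ends, the faces that meet far gadgets are counted by Lemma 6.4. Therefore
$$F(G)\leq\sigma_0n+S-(cK-O(1))\,b,\tag{6.2}$$
with equality when $b=0$.

### 6.3. Proof of Theorem 6.1

*Part 1.* In $\Gamma_i$, mark one edge $e(i,j,\epsilon)$ for each $j\neq i$ and each sign $\epsilon$. The bubble consists of the gadgets $P_i^+=\Gamma_i$ and $P_i^-=\bar\Gamma_i$ for $1\leq i\leq s$. For all $i<j$ and all signs $\epsilon,\epsilon'$, cut $e(i,j,\epsilon')$ in $P_i^\epsilon$ and $e(j,i,\epsilon)$ in $P_j^{\epsilon'}$, and reconnect these two edges crosswise.

Suppose that the gadget $P_i^+$ of a bubble $v$ is perfect. Let $a_iv$ be the bubble that contains the gadget $P_i^-$ to which it is glued. A strand crosses links in the directions $a_i,a_j,a_i^{-1},a_j^{-1}$ in cyclic order, for some $i\neq j$. Its length is therefore a multiple of $4$. The bubble has $4s(s-1)$ reconnected edges, so $S\leq s(s-1)n$.

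When $b=0$, the $a_i$ are permutations, and equality holds if and only if they commute. Put $\sigma=\sigma_0+s(s-1)$. By Lemma 6.3 and (6.2), the maximum of $F-\sigma n$ is $0$. It is attained exactly by the gluings associated with commuting permutations $a_1,\dots,a_s$.

Connected gluings correspond to transitive actions of $\mathbb Z^s$. Each subgroup of index $n$ is the stabiliser for the same number of labelled actions, and there are polynomially many such subgroups. This gives the law of $H(G)$.

For prime $n\to\infty$, the lattice $n^{-1/s}\Lambda$ converges in distribution to a Haar lattice, by the equidistribution of Hecke points [GM03]. The quotient torus depends continuously on the lattice, and the convergence of $H(G)$ follows.

*Part 2.* Use one gadget $\Gamma$ with one marked edge. The bubble consists of $\Gamma,\bar\Gamma,\Gamma,\bar\Gamma$ in cyclic order, with the white marked end of each joined to the black marked end of the next. It is isomorphic to its mirror image.

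The pairs of perfect gadgets are the edges of a ribbon graph with $n$ vertices, at most $2n$ edges and at most $\mathrm{cc}(G)+b$ components. The strands are faces of this ribbon graph. Euler's formula gives
$$S\leq n+2\,\mathrm{cc}(G)+2b.$$
When $b=0$, equality holds if and only if the ribbon graph is planar.

Put $\sigma=\sigma_0+1$. By Lemma 6.3 and (6.2), the maximum of $F-2\,\mathrm{cc}-\sigma n$ is $0$, so $D=2$. The dominant gluings are the planar $4$-regular maps whose edges are oriented alternately inwards and outwards around each vertex. When rooted at an outgoing edge, these are exactly the medial maps of rooted planar maps with $n$ edges. ∎

## 7. Concluding remarks and perspectives

A real tensor model with a convergent leading order cannot produce a space of dimension three or more at that order. With the standard scaling in odd dimension, it produces only the Brownian tree. The three regimes of Fleurat and Salvy can therefore appear in a real standard model only when $d$ is even.

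**Extension to other models.** Parts 1 and 2 of Theorem 3.1 do not use the connectedness of the bubbles. They thus apply to multi-trace interactions, with connectivity measured in the bubble graph. Our results do not cover tensors with index symmetries, where the propagator permutes the colours, or limits that mix several orders of the $1/N$ expansion.

**Perspectives.** In even dimension, we have not determined which planar limits occur when $m_*\leq1$. In particular, the convergence of the quartic model in the dual graph distance, at and below its critical point, is not settled here. It would be interesting to know whether a real standard model can reach a surface other than the Brownian sphere. In the other direction, the tori of Theorem 6.1 are flat. One may ask whether a non-real model can produce a random fractal sphere of dimension three.
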